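# A short proof of the agreement-distance theorem for rooted phylogenetic networks, with the optimal SNPR constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klawitter showed that the agreement distance is a metric on rooted binary phylogenetic networks, and that it approximates the PR and SNPR distances within factors 3 and 6. We give a short, self-contained proof that also lowers both factors to 2. For SNPR this is best possible.

## 1. Introduction

Maximum agreement forests characterise the rooted subtree prune and regraft distance between phylogenetic trees [2]. For networks, the corresponding distances are the subnet prune and regraft distance $d_{\rm SNPR}$ of Bordewich, Linz and Semple [1] and the prune and regraft distance $d_{\rm PR}$.

Klawitter [5] generalised agreement forests to networks and defined the agreement distance $d_{\rm AD}$. His main result (Theorems 4.1, 5.2, 5.3 and Corollary 5.5) is that $d_{\rm AD}$ is a metric and that

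$$d_{\rm AD}\le d_{\rm PR}\le 3\,d_{\rm AD},\qquad d_{\rm AD}\le d_{\rm SNPR}\le 6\,d_{\rm AD}.$$

He suggested that the right factor for PR might be closer to 2. To my knowledge, his is the only published proof and his constants are the best known. In 2025, Kelk, Linz and Semple [4] noted that it was unknown whether the SNPR bounds are tight. They proved factor-two bounds for a different agreement measure and a weighted SNPR distance on tree-child networks.

We prove the following statement, which contains Klawitter's.

**Theorem.** *The agreement distance is a metric on the rooted binary phylogenetic networks on a set $X$. Any two such networks, with any numbers of reticulations, satisfy*

$$d_{\rm AD}(N,N')\le d_{\rm PR}(N,N')\le d_{\rm SNPR}(N,N')\le 2\,d_{\rm AD}(N,N').$$

*The constant 2 in the last inequality cannot be lowered.*

The factor 2 is new, and the proof is simpler in two ways.

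- **Upper bound.** The proof in [5] uses nine cases, a charging scheme, and a separate argument that the process never gets stuck. We write both networks as one common graph plus some extra edges, and exchange the extra edges in a single pass through a topological order.
- **Metric property and lower bound.** In [5] the triangle inequality takes seven cases and the lower bound takes a separate induction. We allow edges to be cut as well as pruned, and show that this does not change the distance. The triangle inequality then reduces to one local observation, and the lower bound follows from it.

Some ingredients have precedents. Moving edges temporarily to the root edge occurs in [3] and [5], and working upwards from the leaves occurs in the diameter bounds of [3]. Superimposing two decompositions of the middle network is also the starting point of Klawitter's proof of the triangle inequality. No result from these papers is used in our proofs.

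## 2. Definitions

Graphs are finite and directed, and may have parallel edges. A vertex has *type* $(i,j)$ if it has in-degree $i$ and out-degree $j$. A *source* has in-degree 0 and a *sink* has out-degree 0. To *suppress* a vertex of type $(1,1)$ is to replace it and its two edges by one edge.

### Networks and moves

A *network* on a finite nonempty set $X$ is an acyclic graph with a root of type $(0,1)$ labelled $\rho$, and leaves of type $(1,0)$ labelled bijectively by $X$. Every other vertex is unlabelled and is a *tree vertex*, of type $(1,2)$, or a *reticulation*, of type $(2,1)$. Networks are considered up to label-preserving isomorphism.

There are four kinds of move, each allowed whenever its result is a network.

- A *tail move* deletes an edge $uv$ leaving a tree vertex $u$, suppresses $u$, subdivides some edge by a new vertex $u'$, and adds $u'v$.
- A *head move* is the same with directions reversed, so it moves an edge entering a reticulation.
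- A *deletion* removes an edge from a tree vertex to a reticulation and suppresses both ends.
- An *addition* is the inverse of a deletion.

The distance $d_{\rm PR}$ is the least number of moves turning one network into the other. The distance $d_{\rm SNPR}$ is defined in the same way without head moves. Both sets of moves are closed under inverses, and clearly $d_{\rm PR}\le d_{\rm SNPR}$.

### The agreement distance

To *prune* an edge at its endpoint $v$ is to detach it from $v$ and give it a new unlabelled endpoint, called a *sprout*. If $v$ is left with type $(1,1)$, it is suppressed and we call the pruning *smooth*. Otherwise $v$ is left *deficient*: it is an isolated labelled vertex or has type $(2,0)$ or $(0,2)$.

A *pruned graph* of $N$ is obtained by pruning at most one edge at each vertex of $N$. Write $s(G)$ for the number of sprouts of $G$. A *free edge* is a component consisting of one edge with two unlabelled ends.

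Let $N$ and $N'$ have $r\le r'$ reticulations, and put $l=r'-r$. Then $d_{\rm AD}(N,N')=d_{\rm AD}(N',N)$ is the minimum of $s(G)+l$ over all pruned graphs $G$ of $N$ such that $G$ together with $l$ extra free edges is a pruned graph of $N'$.

*Remark.* This is the definition in [5], where the extra free edges are called disagreement edges and pruned graphs are described by *agreement embeddings*. Such an embedding preserves labels and maps the edges of $G$ to directed paths that partition the edges of $N$. Each label occurs once in $G$. At most two vertices share an image, and if two do, one is a sprout and the other is deficient. The equivalence can be read off at each vertex $v$ of $N$. If a path passes through $v$, the third edge at $v$ ends in a sprout, which is a smooth pruning. Otherwise $v$ has either two preimages, which is a non-smooth pruning, or one preimage, which is no pruning.

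Say that two graphs *match* if they become isomorphic when all free edges are removed. The definition then takes the symmetric form

$$2\,d_{\rm AD}(N,N')=\min\{\,s(G)+s(G') : G,G'\text{ are matching pruned graphs of }N,N'\,\}.\tag{1}$$

To see this, suppose that $G$ and $G'$ match and that $G'$ has $j\in\mathbb Z$ more free edges than $G$. Then $s(G')=s(G)+2j$. The quantity $|V|-|E|$ equals $1-r$ for $N$ and rises by one with each pruning, so $1-r'+s(G')=1-r+s(G)+j$. Hence $j=l$ and $s(G)+s(G')=2(s(G)+l)$.

Matching pruned graphs always exist. Pruning at every labelled vertex, and smoothly at every other vertex, leaves only isolated labelled vertices and free edges.

### Dissections

It is convenient to avoid deficient vertices. Think of edges as arcs. To *cut* an edge at an interior point is to break it there, creating a new sink and a new source. One of these two ends, whichever we choose, is declared a sprout, and the other a *socket*.

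A *dissection* of $N$ is obtained by performing, at finitely many distinct points of $N$, one *step*: a smooth pruning or a cut. Each step creates exactly one sprout. Applying a further step to a dissection of $N$ gives a dissection of $N$, since a cut can be shifted off any point already used. Isomorphisms of dissections must send sprouts to sprouts and sockets to sockets.

For a pruned graph $G$ of $N$, let $G^+$ be obtained by giving each deficient vertex a new pendant edge, ending in a socket, in place of the edge it lost. Then

$$G^+\text{ is a dissection of }N,\qquad s(G^+)=s(G).\tag{2}$$

Indeed, we replace each non-smooth pruning by a cut just next to its vertex, with the socket on the side of that vertex. Note that $G^+$ depends only on $G$, not on $N$.

## 3. The upper bound

Let $G$ attain the minimum in the definition of $d_{\rm AD}(N,N')$. Put $A=G^+$, and let $A'$ be $A$ together with $l$ extra free edges whose ends are sprouts. By (2), these are dissections of $N$ and $N'$, and $s(A)+s(A')=2\,d_{\rm AD}(N,N')$.

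### Step 1: put both networks on one vertex set

To recover $N$ from $A$, one glues each sprout back to a socket or to an interior point of an edge. Instead of gluing the two points, join them by a new edge, called a *link*. Direct the link into the sprout if the sprout is a source, and out of it otherwise. The result is a subdivision of $N$. Let $L$ be this set of links, and let $L'$ be a separate set of links obtained in the same way from $A'$ and $N'$. Then

$$|L|+|L'|=2\,d_{\rm AD}(N,N').$$

For each network only the order of its attachment points along an edge matters, so we may assume that no interior point is used by both $L$ and $L'$. Let $C$ be $A'$ subdivided at all these points. The $l$ extra free edges become paths in $C$, which we call *spare paths*. The construction has two properties.

**(a)** $C+L'$ is a subdivision of $N'$, and $C+L$ is the disjoint union of a subdivision of $N$ and the spare paths.

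**(b)** Links join unlabelled vertices. The tail of a link has an incoming edge in $C$, and its head has an outgoing edge in $C$. All degrees in $C+L+L'$ are at most 3.

The degree bound holds because a subdivision point meets one link, a sprout or socket meets at most one link from each of $L$ and $L'$, and no other vertex meets a link.

### Step 2: exchange the links

Number the vertices $v_1,\dots,v_m$ so that every edge of $C+L'$ goes from a higher index to a lower one. Start with $C+L$ and apply the following rule.

> For $i=1,\dots,m$: add the link of $L'$ leaving $v_i$, if there is one. Then delete the link of $L$ leaving $v_i$, if there is one.

This reaches $C+L'$ after $|L|+|L'|$ changes. Call a spare path *idle* while no link meets it. Every graph $F$ in the sequence has the following two properties.

**(i) $F$ is acyclic.** During round $i$, put $W=\{v_1,\dots,v_{i-1}\}$. Every edge of $F$ with its tail in $W$ belongs to $C+L'$ and so lowers the index. Hence no cycle meets $W$. Every link of $L'$ added so far has its head in $W$. A cycle would therefore lie in $C+L$, which is acyclic.

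**(ii) Every unlabelled sink of $F$ is the last vertex of an idle path.** Let $z$ be an unlabelled sink of $C$. If $z$ is not on a spare path, it receives its new link before losing its old one, so it is never a sink of $F$. Suppose that $z$ ends a spare path $Q$. No link of $L$ meets $Q$. Any link of $L'$ meeting $Q$, other than the one leaving $z$, starts at a proper ancestor of $z$ in $C+L'$ and so is added later. Thus $Q$ is idle for as long as $z$ is a sink.

### Step 3: each change is one SNPR move

Turn $F$ into a network $[F]$ as follows. Discard the idle paths. For each remaining unlabelled source $v_j$, subdivide the root edge (the edge leaving $\rho$) and add an edge from the new vertex to $v_j$. Arrange the new vertices along the root edge in order of $j$. Finally, suppress all vertices of type $(1,1)$.

By (b), each such source has degree one in $F$. Hence (b), (i) and (ii) show that $[F]$ is a network. By (a), $[C+L]=N$ and $[C+L']=N'$.

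Two consecutive graphs in the sequence are, in some order, $F$ and $F+uv$ for a link $uv$. Let $e$ be the edge of $[F+uv]$ that contains this link. We claim that $e$ starts at a tree vertex.

- Suppose that $uv$ meets no idle path of $F$. Then $u$ has an incoming and an outgoing edge in $F$, by (b) and (ii). So $e$ starts at the tree vertex $u$.
- Suppose that $uv$ meets an idle path $Q$ of $F$. Applied to $F+uv$, property (ii) shows that $u$ is the last vertex of $Q$, and (i) shows that $v\notin Q$. So $e$ starts at a new tree vertex on the root edge and runs along $Q$.

If $v$ has an incoming edge in $F$, then $e$ ends at the reticulation $v$, and deleting $e$ gives $[F]$. Otherwise $v$ is a source of $F$, and moving the tail of $e$ to the place on the root edge prescribed for $v$ gives $[F]$.

Each change thus costs at most one SNPR move, and

$$d_{\rm SNPR}(N,N')\le |L|+|L'|=2\,d_{\rm AD}(N,N').\qquad\blacksquare$$

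## 4. The metric property and the lower bound

We first show that allowing arbitrary cuts does not lower the minimum in (1).

**Lemma.** *If $A$ and $A'$ are matching dissections of $N$ and $N'$, then $2\,d_{\rm AD}(N,N')\le s(A)+s(A')$.*

*Proof.* Give each socket weight 2 if it is a source and weight 1 if it is a sink. We describe two reductions. Each produces matching dissections of smaller total weight without increasing $s(A)+s(A')$.

Let $x$ be a socket, say of $A$, and let $y$ be the sprout made by the same cut. Let $e$ be the edge of $A$ at $x$, and let $w$ be its other end. We can slide the cut along $e$ until it lies just next to $w$ in $N$. This shortens $e$ and lengthens the edge at $y$, but does not change $A$ up to isomorphism.

*Reduction 1: $w$ has degree three, and pruning $e$ at $w$ would be smooth.* Replace the cut by this pruning. The effect on $A$ is to delete $x$ and $e$ and to suppress $w$. Since $e$ is not free, $x$ has a counterpart in $A'$, and we do the same there. The dissections still match, the number of sprouts is unchanged, and two sockets have disappeared.

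*Reduction 2: $e$ is a free edge.* If both ends of $e$ are sockets, take $x$ to be the source. Undo the cut at $x$, so that $A$ loses one sprout and the socket $x$. The edge $e$ merges with the edge at $y$. Up to isomorphism, $e$ disappears and $y$ becomes whatever $w$ was, a sprout or a socket.

The dissections still match unless $w$ was a socket and $y$ was not on a free edge. In that event $x$ was a source, so $y$ is a sink, and it has a counterpart $y'$ in $A'$. Cut the edge entering $y'$, making the new sink the socket. This splits off a free edge and puts a socket in the place of $y'$, which restores the match. In total, the number of sprouts is unchanged and a socket of weight 2 has been traded for one of weight 1.

Apply the reductions to both dissections for as long as possible. Afterwards, for every socket, either $w$ is labelled, or $w$ has degree three and $e$ is its only incoming or only outgoing edge. Slide each cut to its vertex $w$ and replace it by the non-smooth pruning there. This gives pruned graphs of $N$ and $N'$, namely $A$ and $A'$ with all sockets and their edges deleted. They match and have the same sprouts as before, so (1) proves the lemma. $\blacksquare$

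### The triangle inequality

Let $N_1,M,N_2$ be networks. By (1) and (2), for $i=1,2$ there are matching dissections $A_i$ of $N_i$ and $B_i$ of $M$ with

$$s(A_i)+s(B_i)=2\,d_{\rm AD}(N_i,M).$$

Shift the cuts of $B_1$ and $B_2$ so that they occur at distinct points, and perform the steps of both dissections on $M$. A pruning common to both is performed once.

The only possible conflict is that $B_1$ and $B_2$ make different smooth prunings at the same vertex $v$. Say $v$ is a tree vertex; for a reticulation, reverse all arrows. Let $p,a,b$ be points close to $v$ on its incoming edge and its two outgoing edges. Write $\circ$ for a sprout and $\square$ for a socket. Near $v$, the two dissections are

$$\{\,p\to a,\ \ \circ\to b\,\}\qquad\text{and}\qquad\{\,p\to b,\ \ \circ\to a\,\}.$$

A single cut turns either of them into

$$\{\,p\to\square,\ \ \circ\to a,\ \ \circ\to b\,\}.$$

Resolve every conflict in this way. We obtain a dissection $B$ that arises from $B_1$ by at most $s(B_2)$ further steps, and from $B_2$ by at most $s(B_1)$ further steps.

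Since $A_i$ matches $B_i$, we can copy these further steps from $B_i$ to $A_i$. We skip steps on free edges, as they produce only free edges. The resulting dissections of $N_1$ and $N_2$ both match $B$, and hence match each other. By the Lemma,

$$2\,d_{\rm AD}(N_1,N_2)\le \big(s(A_1)+s(B_2)\big)+\big(s(A_2)+s(B_1)\big)=2\,d_{\rm AD}(N_1,M)+2\,d_{\rm AD}(M,N_2).$$

By (1), $d_{\rm AD}$ is also symmetric and nonnegative. It vanishes exactly when the unpruned networks match, that is, when they are isomorphic. So $d_{\rm AD}$ is a metric. $\blacksquare$

### The lower bound

If two networks differ by a tail or head move, pruning the moved end in each gives isomorphic graphs. If they differ by a deletion or addition, pruning both ends of the extra edge gives the smaller network together with a free edge. Either way two prunings suffice, so their agreement distance is at most 1 by (1). The triangle inequality now gives $d_{\rm AD}\le d_{\rm PR}$. $\blacksquare$

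## 5. Sharpness

We use a pair of networks that also appears in [3]. Let $N$ have leaves $1,2$ and edges

$$\rho\to a,\quad a\to b,\quad a\to c,\quad b\to c,\quad b\to 1,\quad c\to 2,$$

and let $N'$ be $N$ with the two leaf labels exchanged. Leaf 2 lies below the unique reticulation in $N$, but not in $N'$. Moving the head of $a\to c$ onto $b\to1$ turns $N$ into $N'$, so $d_{\rm AD}(N,N')=1$.

A tail move on $N$ can at most subdivide the edge $c\to2$, so it keeps leaf 2 below the reticulation. An addition or deletion changes the number of reticulations. Hence no single SNPR move suffices, and $d_{\rm SNPR}(N,N')=2$. This completes the proof of the Theorem. $\blacksquare$

We do not determine the best constant for PR. Klawitter [5] gives a pair with $d_{\rm AD}=3$ and $d_{\rm PR}=4$, so it lies between $4/3$ and $2$.
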